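\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\dperm}{\mathfrak{D}}
\newcommand{\sinv}{\sigma^{-1}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ucross}{\mathrm{ucross}}
\newcommand{\unest}{\mathrm{unest}}
\newcommand{\lcross}{\mathrm{lcross}}
\newcommand{\lnest}{\mathrm{lnest}}
\newcommand{\psnest}{\mathrm{psnest}}

\title{Cycle-counting continued fractions for permutations\\
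and D-permutations by a single induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deb obtained a master J-fraction for permutations, and two master
T-fractions for D-permutations, that count cycles together with
index-refined crossings and nestings. They imply conjectures of Sokal and
Zeng, of Deb and Sokal, and of Randrianarivony and Zeng. His proofs follow
the formation of cycles through three bijections of Foata--Zeilberger type.
In this paper we derive all three master continued fractions from one short
induction. We append to $[n]$ a list of $k$ unweighted letters, whose images
must lie in $[n]$ and increase along the list. Erasing at most two letters
from the cycle notation shows that the total weight of the resulting
permutations depends only on $n$ and $k$, and obeys the three-term
recurrence for Motzkin paths.
\end{abstract}

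\noindent
{\bf Mathematics Subject Classification (MSC 2020) codes:}
05A19 (Primary); 05A05, 05A15, 11B68, 30B70 (Secondary).

\section{Introduction}

\subsection{Foreword}

This paper is about continued fractions of Jacobi type (J-fractions) and of
Thron type (T-fractions). These are, respectively, the formal power series
\[
 \cfrac{1}{1-\gamma_0t-\cfrac{\beta_1t^2}{1-\gamma_1t-\cfrac{\beta_2t^2}{1-\cdots}}}
 \qquad\text{and}\qquad
 \cfrac{1}{1-\delta_1t-\cfrac{\alpha_1t}{1-\delta_2t-\cfrac{\alpha_2t}{1-\cdots}}}\;.
\]
A T-fraction in which every $\delta_k$ vanishes is an S-fraction.

Sokal and Zeng \cite{SZ} found J-fractions that enumerate permutations by
infinitely many statistics at once, and Deb and Sokal \cite{DS} found
analogous T-fractions for D-permutations. In both works, counting cycles
required giving up some information about records, and in both the authors
conjectured that less needs to be given up
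(\cite[Conjecture~2.3]{SZ}, \cite[Conjecture~4.1]{DS}).
Deb \cite{Deb} proved these conjectures, as well as an older one of
Randrianarivony and Zeng \cite[Conjecture~12]{RZ}. He deduced them from a
master J-fraction and two master T-fractions
\cite[Theorems~3.3, 4.4 and~4.7]{Deb}.

Deb's proof of the J-fraction starts from a variant of the
Foata--Zeilberger bijection \cite{FZ} between permutations and labelled
Motzkin paths. He decodes the labels by means of two inversion tables,
inserting the edges $i\to\sigma(i)$ in a special order that depends on the
path. Five lemmas \cite[Lemmas~6.3--6.7]{Deb} then describe the intermediate
digraphs and determine which insertions close a cycle. For each of the two
T-fractions the analysis is repeated with another bijection, taken from
\cite{DS}.

We shall prove all three master theorems, in full generality, by one
induction on $n$. It needs no coding of permutations by labelled paths, no
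inversion tables and no reordering of $[n]$. The only other ingredient is
Flajolet's continued fraction for Motzkin paths, whose short proof we
include.

\subsection{Overview of proof}

The idea is to strengthen the statement until it can be proved by looking at
the index $n$ alone. Take distinct integers $\tau_1,\ldots,\tau_k$ larger
than $n$, listed in any order. Consider the permutations $\sigma$ of
$[n]\cup\{\tau_1,\ldots,\tau_k\}$ for which
\[
   \sigma(\tau_1)<\cdots<\sigma(\tau_k)\le n .
\]
We count all their cycles, but give weights only to the indices
$1,\ldots,n$. We claim that the total is the weight of the Motzkin paths from
$(0,0)$ to $(n,k)$, \emph{whatever the list may be}. The case $k=0$ is the
master J-fraction. To pass from $n$ to $n-1$ we erase at most two letters
from the cycle notation of $\sigma$. This may rearrange the list, but the
induction hypothesis covers every list. The weights are allowed to vary with
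the index, and so both T-fractions are special cases.

Several of the ingredients are old. Erasing a letter from a cycle is the
usual way to obtain the recurrence for the Stirling cycle numbers
\cite[Section~1.3]{Stanley}. The factor $\lambda+k-1$ arises because one out
of $k$ choices closes a cycle, as it does in \cite{Deb}, in the proofs of
\cite{SZ} based on Biane's bijection \cite{Biane}, and in \cite{Elizalde}.
Paths ending at height $k$ were interpreted, for other weights, by digraphs
having $k$ path components in \cite{DScyc,DDPS}. The change of heights in
Section~\ref{sec.dproofs} is that of \cite[Remark~7.1]{Deb}. What we add is
the strengthened statement, Proposition~\ref{prop.main}, and its use for all
three theorems.

\subsection{Outline of paper}

Section~\ref{sec.stats} defines the statistics. The results are stated in
Section~\ref{sec.perm} for permutations and in Section~\ref{sec.dperm} for
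D-permutations. Section~\ref{sec.prelim} recalls Flajolet's theorem. The
induction is carried out in Section~\ref{sec.proofs} and applied to
D-permutations in Section~\ref{sec.dproofs}. Section~\ref{sec.final} contains
two closing remarks.

\section{Permutation statistics}\label{sec.stats}

We use the terminology of \cite{SZ,Deb}. Let $\sigma$ be a permutation of a
finite set of positive integers, and let $\cyc(\sigma)$ be its number of
cycles. An index $i$ that is not a fixed point is a
\begin{center}
\begin{tabular}{ll}
\emph{cycle valley} if $\sinv(i)>i<\sigma(i)$, &
\emph{cycle double rise} if $\sinv(i)<i<\sigma(i)$,\\[1mm]
\emph{cycle peak} if $\sinv(i)<i>\sigma(i)$, &
\emph{cycle double fall} if $\sinv(i)>i>\sigma(i)$.
\end{tabular}
\end{center}

\subsection{Crossings and nestings}

A quadruple $i<j<k<l$ is an \emph{upper crossing} if $\sigma(i)=k$ and
$\sigma(j)=l$, and an \emph{upper nesting} if $\sigma(i)=l$ and
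$\sigma(j)=k$. The \emph{lower} crossings and nestings of $\sigma$ are the
upper ones of $\sinv$. The statistics $\ucross$ and $\unest$ of an index
count the upper crossings and nestings having that index in second position.
The statistics $\lcross$ and $\lnest$ count the lower ones having it in third
position. Exchanging ``second'' and ``third'' defines the variants
$\ucross'$, $\unest'$, $\lcross'$ and $\lnest'$.

In terms of the sets
\[
 U_i=\{\sigma(j)\colon j<i<\sigma(j)\},\qquad
 L_i=\{\sigma(j)\colon \sigma(j)<i<j\},
\]
the unprimed statistics are
\begin{equation}\label{eq.stats}
\begin{aligned}
 \ucross(i,\sigma)&=\#\{v\in U_i\colon v<\sigma(i)\}, &
 \unest(i,\sigma)&=\#\{v\in U_i\colon v>\sigma(i)\} &&\text{if }\sigma(i)>i,\\
 \lcross(i,\sigma)&=\#\{v\in L_i\colon v>\sigma(i)\}, &
 \lnest(i,\sigma)&=\#\{v\in L_i\colon v<\sigma(i)\} &&\text{if }\sigma(i)<i.
\end{aligned}
\end{equation}
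For a fixed point $i$ we put $\psnest(i,\sigma)=|U_i|=|L_i|$.

\subsection{Records}

The index $i$ is a \emph{record} if $\sigma(j)<\sigma(i)$ for all $j<i$, and
an \emph{antirecord} if $\sigma(j)>\sigma(i)$ for all $j>i$. We then call
$\sigma(i)$ a \emph{record value} or an \emph{antirecord value}. A record has
$\sigma(i)\ge i$, and an antirecord has $\sigma(i)\le i$. The following
facts, noted in \cite{SZ}, are read off from \eqref{eq.stats}:
\begin{equation}\label{eq.records}
\begin{aligned}
 &\text{if }\sigma(i)>i: && i\text{ is a record}\iff\unest(i,\sigma)=0;\\
 &\text{if }\sigma(i)<i: && i\text{ is an antirecord}\iff\lnest(i,\sigma)=0;\\
 &\text{if }\sigma(i)=i: && i\text{ is a record}\iff\psnest(i,\sigma)=0
      \iff i\text{ is an antirecord}.
\end{aligned}
\end{equation}

\section{Permutations: Statements of results}\label{sec.perm}

\subsection{J-fraction (Sokal--Zeng conjecture)}

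Give $\sigma\in\Sym_n$ a weight $\lambda$ for each cycle, and the following
weights for the indices that are not fixed points:
\begin{equation}\label{eq.simple}
\begin{array}{ll}
 \text{cycle valley:} & y_1;\\
 \text{cycle peak:} & x_1\text{ if it is an antirecord, and }u_1\text{ if not};\\
 \text{cycle double fall:} & x_2\text{ if it is an antirecord, and }u_2\text{ if not};\\
 \text{cycle double rise:} & y_2\text{ if it is a record, and }v_2\text{ if not}.
\end{array}
\end{equation}
Give each fixed point $i$ the weight $w_{\psnest(i,\sigma)}$.

\begin{thm}[{\cite[Conjecture~2.3]{SZ}, \cite[Theorem~3.1]{Deb}}]\label{thm.SZ}
The ordinary generating function for the total weight of $\Sym_n$ is the
J-fraction with $\gamma_0=\lambda w_0$ and, for $k\ge1$,
\[
 \gamma_k=x_2+y_2+(k-1)(u_2+v_2)+\lambda w_k,\qquad
 \beta_k=(\lambda+k-1)\,[x_1+(k-1)u_1]\,y_1 .
\]
\end{thm}

\subsection{Master J-fraction}

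Take indeterminates $\sfa_\ell$, $\sfb_{\ell,\ell'}$, $\sfc_{\ell,\ell'}$,
$\sfd_{\ell,\ell'}$, $\sfe_\ell$ ($\ell,\ell'\ge0$), and put
\begin{equation}\label{eq.wt}
 \wt_i(\sigma)=
 \begin{cases}
  \sfa_{\ucross(i,\sigma)+\unest(i,\sigma)} & \text{if $i$ is a cycle valley},\\
  \sfb_{\lcross(i,\sigma),\,\lnest(i,\sigma)} & \text{if $i$ is a cycle peak},\\
  \sfc_{\lcross(i,\sigma),\,\lnest(i,\sigma)} & \text{if $i$ is a cycle double fall},\\
  \sfd_{\ucross(i,\sigma),\,\unest(i,\sigma)} & \text{if $i$ is a cycle double rise},\\
  \sfe_{\psnest(i,\sigma)} & \text{if $i$ is a fixed point}.
 \end{cases}
\end{equation}
We abbreviate
\[
 A_k=(\lambda+k-1)\,\sfa_{k-1},\quad
 B_k=\sum_{\xi=0}^{k-1}\sfb_{k-1-\xi,\xi},\quad
 C_k=\sum_{\xi=0}^{k-1}\sfc_{k-1-\xi,\xi},\quad
 D_k=\sum_{\xi=0}^{k-1}\sfd_{k-1-\xi,\xi}
\]
for $k\ge1$, and set $A_0=B_0=C_0=D_0=0$.

\begin{thm}[Master J-fraction {\cite[Theorem~3.3]{Deb}}]\label{thm.J}
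The series
\[
  \sum_{n\ge0}t^n\sum_{\sigma\in\Sym_n}\lambda^{\cyc(\sigma)}\prod_{i=1}^n\wt_i(\sigma)
\]
is the J-fraction with $\gamma_k=C_k+D_k+\lambda\sfe_k$ and $\beta_k=A_kB_k$.
\end{thm}

\section{D-permutations: Statements of results}\label{sec.dperm}

A \emph{D-permutation} is a permutation $\sigma\in\Sym_{2n}$ with
$\sigma(i)\ge i$ for odd $i$ and $\sigma(i)\le i$ for even $i$. We write
$\dperm_{2n}$ for the set of these.

\subsection{T-fraction (Deb--Sokal conjecture)}

Give $\sigma\in\dperm_{2n}$ a weight $\lambda$ for each cycle, and the
weights \eqref{eq.simple}. An even fixed point gets $z_{\rm e}$ if it is a
record and $w_{\rm e}$ if not. An odd fixed point gets $z_{\rm o}$ or
$w_{\rm o}$ in the same way. In the \emph{variant} weighting, the three
conditions in \eqref{eq.simple} are replaced, in order, by ``record value'',
``antirecord value'' and ``record value''.

\begin{thm}[{\cite[Conjecture~4.1]{DS}, \cite[Theorems~4.1 and~4.5]{Deb}}]\label{thm.DS}
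For either weighting, the ordinary generating function for the total weight
of $\dperm_{2n}$ is the T-fraction with
$\delta_1=\lambda^2z_{\rm e}z_{\rm o}$, $\delta_k=0$ for $k\ge2$, and
\begin{align*}
 \alpha_{2k-1}&=(\lambda+k-1)\,[x_1+(k-1)u_1]\,y_1,\\
 \alpha_{2k}&=[x_2+(k-1)u_2+\lambda w_{\rm e}]\,[y_2+(k-1)v_2+\lambda w_{\rm o}].
\end{align*}
\end{thm}

\subsection{Master T-fractions}

Take further indeterminates $\sff_\ell$. For $\sigma\in\dperm_{2n}$, define
$\widehat{\wt}_i(\sigma)$ by \eqref{eq.wt}, except that odd fixed points use
$\sff$ in place of $\sfe$. The variant $\widehat{\wt}{}'_i(\sigma)$ agrees
with it at fixed points, and equals
\[
 \sfa_{\lcross'(i,\sigma)+\lnest'(i,\sigma)},\quad
 \sfb_{\ucross'(i,\sigma),\,\unest'(i,\sigma)},\quad
 \sfc_{\lcross'(i,\sigma),\,\lnest'(i,\sigma)},\quad
 \sfd_{\ucross'(i,\sigma),\,\unest'(i,\sigma)}
\]
at a cycle valley, peak, double fall and double rise, respectively.

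\begin{thm}[Master T-fractions {\cite[Theorems~4.4 and~4.7]{Deb}}]\label{thm.T}
The two series
\[
 \sum_{n\ge0}t^n\sum_{\sigma\in\dperm_{2n}}\lambda^{\cyc(\sigma)}
     \prod_{i=1}^{2n}\widehat{\wt}_i(\sigma)
 \qquad\text{and}\qquad
 \sum_{n\ge0}t^n\sum_{\sigma\in\dperm_{2n}}\lambda^{\cyc(\sigma)}
     \prod_{i=1}^{2n}\widehat{\wt}{}'_i(\sigma)
\]
both equal the T-fraction with $\delta_1=\lambda^2\sfe_0\sff_0$,
$\delta_k=0$ for $k\ge2$, and
\[
 \alpha_{2k-1}=A_kB_k,\qquad
 \alpha_{2k}=(C_k+\lambda\sfe_k)(D_k+\lambda\sff_k).
\]
\end{thm}

\subsection{The Randrianarivony--Zeng conjecture}

Let $G_n$ enumerate the $\sigma\in\dperm_{2n}$ without odd fixed points, with
a weight $x$ for each odd cycle minimum, $\bar x$ for each even cycle
minimum, $y$ for each even record value and $\bar y$ for each even antirecord
value. The following is the continued-fraction form of
\cite[Conjecture~12]{RZ}, as proved in \cite[Section~4.3]{Deb}.

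\begin{cor}\label{cor.RZ}
The series $\sum_{n\ge0}G_nt^n$ is the S-fraction with
\[
 \alpha_{2k-1}=(x+k-1)(y+k-1),\qquad \alpha_{2k}=k(\bar x+\bar y+k-1).
\]
\end{cor}

\section{Proof preliminaries}\label{sec.prelim}

A \emph{Motzkin path} starts at $(0,0)$, never goes below height $0$, and
uses rises $(1,1)$, level steps $(1,0)$ and falls $(1,-1)$. We allow it to
end at any height. Its weight is the product of the weights of its steps.

\begin{lem}[Flajolet \cite{Flajolet}]\label{lem.flajolet}
Give the weight $a_k$ to a rise to height $k$, $b_k$ to a fall from height
$k$, and $c_k$ to a level step at height $k$. As a formal power series, the
total weight of the Motzkin paths ending at height $0$ is
\[
 \cfrac{1}{1-c_0-\cfrac{a_1b_1}{1-c_1-\cfrac{a_2b_2}{1-\cdots}}}\;.
\]
\end{lem}

\begin{proof}
Let $F_k$ enumerate the paths from height $k$ to height $k$ that never go
lower. Cutting such a path at each visit to height $k$ gives
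$F_k=1/(1-c_k-a_{k+1}b_{k+1}F_{k+1})$. Now iterate, starting from $F_0$.
\end{proof}

\section{Permutations: Proofs}\label{sec.proofs}

\subsection{The induction}

We let every index have its own indeterminates. Thus $\wt_i$ is now formed
from a separate copy $\sfa^{(i)},\ldots,\sfe^{(i)}$ of the five families, and
so are $A^{(i)}_k,\ldots,D^{(i)}_k$. Give the $i$th step of a Motzkin path
the weight
\begin{equation}\label{eq.steps}
 \begin{cases}
  A^{(i)}_k & \text{if it is a rise to height }k,\\
  B^{(i)}_k & \text{if it is a fall from height }k,\\
  C^{(i)}_k+D^{(i)}_k+\lambda\sfe^{(i)}_k & \text{if it is a level step at height }k.
 \end{cases}
\end{equation}
Let $M_{n,k}$ be the total weight of the paths ending at $(n,k)$.

For a list $\tau=(\tau_1,\ldots,\tau_k)$ of distinct integers larger than
$n$, in any order, let $\Sym_n(\tau)$ be the set of permutations $\sigma$ of
$[n]\cup\{\tau_1,\ldots,\tau_k\}$ such that
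\[
  \sigma(\tau_1)<\cdots<\sigma(\tau_k)\le n .
\]
The empty list gives $\Sym_n$.

\begin{prop}\label{prop.main}
For every $n\ge0$ and every such list $\tau$ of length $k\ge0$,
\begin{equation}\label{eq.main}
 \sum_{\sigma\in\Sym_n(\tau)}\lambda^{\cyc(\sigma)}\prod_{i=1}^n\wt_i(\sigma)
 \;=\;M_{n,k}.
\end{equation}
\end{prop}

\begin{proof}
First note that, for $i\le n$, \emph{the weight $\wt_i(\sigma)$ depends only
on $\sigma(1),\ldots,\sigma(i)$}. Indeed, these values determine $U_i$, they
determine $L_i=[i-1]\setminus\sigma([i])$, and they tell us whether
$\sinv(i)<i$.

We use induction on $n$. For $n=0$, both sides are $1$ if $k=0$ and $0$
otherwise. Let $n\ge1$ and $\sigma\in\Sym_n(\tau)$. Since $\sigma$ maps the
letters of $\tau$ into $[n]$, we have
\begin{equation}\label{eq.UL}
 U_n=\{\tau_1,\ldots,\tau_k\}\setminus\{\sigma(n)\},\qquad
 L_n=\{\sigma(\tau_1),\ldots,\sigma(\tau_k)\}\setminus\{n\}.
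\end{equation}
Moreover, if $\sinv(n)>n$, then $\sinv(n)=\tau_k$.

We divide $\Sym_n(\tau)$ into the classes below. In each class we erase at
most two letters from the cycle notation of $\sigma$, and obtain a
permutation $\sigma'\in\Sym_{n-1}(\tau')$. The list $\tau'$ depends only on
the class. So does $\wt_n(\sigma)$, which we read from \eqref{eq.stats} and
\eqref{eq.UL}. We omit the superscript $(n)$.

\begin{enumerate}
\item \emph{$n$ is a fixed point.} Then $\wt_n=\sfe_k$. Erase the cycle
$(n)$, and take $\tau'=\tau$.

\item \emph{$n$ is a cycle peak with $\lnest(n,\sigma)=\xi$, where
$0\le\xi\le k$.} Then $\wt_n=\sfb_{k-\xi,\xi}$. Erase nothing, and take
$\tau'=(\tau_1,\ldots,\tau_\xi,n,\tau_{\xi+1},\ldots,\tau_k)$.

\item \emph{$n$ is a cycle double fall with $\lnest(n,\sigma)=\xi$, where
$0\le\xi\le k-1$.} Then $\wt_n=\sfc_{k-1-\xi,\xi}$. Erase $n$ from
$\tau_k\to n\to\sigma(n)$, so that $\sigma'(\tau_k)=\sigma(n)$, and take
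$\tau'=(\tau_1,\ldots,\tau_\xi,\tau_k,\tau_{\xi+1},\ldots,\tau_{k-1})$.

\item \emph{$n$ is a cycle double rise with $\sigma(n)=\tau_j$, where
$1\le j\le k$.} Then $\wt_n=\sfd_{k-1-\xi,\xi}$, where
$\xi=\#\{l\colon\tau_l>\tau_j\}$ takes each value $0,\ldots,k-1$ once as $j$
varies. Erase $\tau_j$ from $n\to\tau_j\to\sigma(\tau_j)$, so that
$\sigma'(n)=\sigma(\tau_j)$, and take $\tau'$ to be $\tau$ with $\tau_j$
replaced by $n$.

\item \emph{$n$ is a cycle valley with $\sigma(n)=\tau_j$, where
$1\le j\le k$.} Then $\wt_n=\sfa_{k-1}$, and $\tau_k\to n\to\tau_j$. Erase
both $n$ and $\tau_j$. If $j=k$, this removes the whole cycle $(n,\tau_k)$,
and we take $\tau'=(\tau_1,\ldots,\tau_{k-1})$. If $j<k$, then
$\sigma'(\tau_k)=\sigma(\tau_j)$, and we take $\tau'$ to be
$(\tau_1,\ldots,\tau_{k-1})$ with $\tau_j$ replaced by $\tau_k$.
\end{enumerate}

Each class is mapped bijectively onto its set $\Sym_{n-1}(\tau')$. The
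inverse puts the erased letters back: as a new cycle in case~1 and in case~5
with $j=k$; after $\tau_k$ in case~3 and in case~5 with $j<k$; and after $n$
in case~4. Every erased letter has its preimage outside $[n-1]$. Hence
$\sigma'$ agrees with $\sigma$ on $[n-1]$, and
$\wt_i(\sigma')=\wt_i(\sigma)$ for $i<n$. One cycle is lost in case~1 and in
case~5 with $j=k$, and none is lost otherwise.

The induction hypothesis applies to every $\tau'$. Adding up the five cases,
of which the last three are absent when $k=0$, we find that the left side of
\eqref{eq.main} is
\[
  M_{n-1,k}\,(\lambda\sfe_k+C_k+D_k)\;+\;M_{n-1,k+1}\,B_{k+1}
  \;+\;M_{n-1,k-1}\,A_k .
\]
This is $M_{n,k}$, decomposed according to the last step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.J}]
Take $k=0$ in Proposition~\ref{prop.main}, make all the copies of the
indeterminates equal, and apply Lemma~\ref{lem.flajolet} with an extra factor
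$t$ for each step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.SZ}]
In Theorem~\ref{thm.J} put $\sfe_\ell=w_\ell$ and
\begin{equation}\label{eq.spec}
 \sfa_\ell=y_1,\qquad
 (\sfb_{\ell,\ell'},\sfc_{\ell,\ell'},\sfd_{\ell,\ell'})=
 \begin{cases}(x_1,x_2,y_2)&\text{if }\ell'=0,\\
              (u_1,u_2,v_2)&\text{if }\ell'\ge1.\end{cases}
\end{equation}
By \eqref{eq.records}, these are the weights \eqref{eq.simple}.
\end{proof}

The $p,q$-generalisation \cite[Theorem~3.2]{Deb} is obtained in the same way.
One multiplies $\sfa_\ell$ by $p_{+1}^\ell$ and $\sfe_\ell$ by $s^\ell$, and
each of $\sfb_{\ell,\ell'},\sfc_{\ell,\ell'},\sfd_{\ell,\ell'}$ by
$p^\ell q^{\ell'}$ with its own pair $(p,q)$.

\subsection{Example}

The permutation $\sigma=3\,6\,7\,4\,1\,5\,2$ passes through every case of the
induction. Each row below is obtained from the row above it.
\begin{center}
\begin{tabular}{c|l|l|l|l}
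$n$ & $\tau$ & permutation & case & factor removed\\ \hline
7 & $()$    & $(1,3,7,2,6,5)(4)$ & 2, $\xi=0$ & $\sfb_{0,0}$\\
6 & $(7)$   & $(1,3,7,2,6,5)(4)$ & 2, $\xi=1$ & $\sfb_{0,1}$\\
5 & $(7,6)$ & $(1,3,7,2,6,5)(4)$ & 3, $\xi=0$ & $\sfc_{1,0}$\\
4 & $(6,7)$ & $(1,3,7,2,6)(4)$   & 1          & $\lambda\sfe_2$\\
3 & $(6,7)$ & $(1,3,7,2,6)$      & 4, $j=2$   & $\sfd_{1,0}$\\
2 & $(6,3)$ & $(1,3,2,6)$        & 5, $j=1<k$ & $\sfa_1$\\
1 & $(3)$   & $(1,3)$            & 5, $j=1=k$ & $\lambda\sfa_0$
\end{tabular}
\end{center}
The product of the last column is $\lambda^{\cyc(\sigma)}\prod_i\wt_i(\sigma)$.

\section{D-permutations: Proofs}\label{sec.dproofs}

\begin{proof}[Proof of Theorem~\ref{thm.T}]
A permutation of $[2n]$ is a D-permutation exactly when it has no odd cycle
peak or double fall, and no even cycle valley or double rise. By
Proposition~\ref{prop.main}, the coefficient of $t^n$ in the first series is
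therefore $M_{2n,0}$, with the $i$th copy of the indeterminates taken to be
\[
 (\sfa,0,0,\sfd,\sff)\ \text{ for odd }i,\qquad
 (0,\sfb,\sfc,0,\sfe)\ \text{ for even }i.
\]
For the second series we sum over $\sinv$ instead of $\sigma$. Inversion
preserves $\cyc$, $\psnest$, fixed points, cycle valleys and cycle peaks, and
it exchanges double rises with double falls. By definition, the statistics
$\ucross',\unest',\lcross',\lnest'$ of $\sigma$ are the statistics
$\lcross,\lnest,\ucross,\unest$ of $\sinv$. So the coefficient of $t^n$ is
again $M_{2n,0}$, now with
\[
 (\sfa,0,\sfd,0,\sff)\ \text{ for odd }i,\qquad
 (0,\sfb,0,\sfc,\sfe)\ \text{ for even }i.
\]
The weights \eqref{eq.steps} involve $\sfc^{(i)}$ and $\sfd^{(i)}$ only
through $C^{(i)}_k+D^{(i)}_k$. Hence the two series are equal.

In the paths that contribute, no odd step is a fall and no even step is a
rise. Replace each height $k$ by $2k$ at even abscissae, and by $2k-1$ at odd
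abscissae. The steps change as follows.
\begin{center}
\begin{tabular}{l|l|l}
old step & new step & weight\\ \hline
odd, $k-1\to k$  & $2k-2\to2k-1$ & $A_k$\\
even, $k\to k-1$ & $2k-1\to2k-2$ & $B_k$\\
even, $k\to k$   & $2k-1\to2k$   & $C_k+\lambda\sfe_k$\\
odd, $k\to k$    & $2k\to2k-1$   & $D_k+\lambda\sff_k$
\end{tabular}
\end{center}
We obtain, once each, all paths of $2n$ steps $\pm1$ from height $0$ to
height $0$ that never go below $-1$. Regard each excursion $0\to-1\to0$ as a
single level step at height $0$, of weight $\lambda^2\sfe_0\sff_0\,t$, and
attach a factor $t$ to every remaining rise. Lemma~\ref{lem.flajolet} now
gives the stated T-fraction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.DS}]
In Theorem~\ref{thm.T} use \eqref{eq.spec}, together with
$(\sfe_0,\sff_0)=(z_{\rm e},z_{\rm o})$ and
$(\sfe_\ell,\sff_\ell)=(w_{\rm e},w_{\rm o})$ for $\ell\ge1$. Then apply
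\eqref{eq.records}. For the variant, note that
$\unest'(i,\sigma)=\unest(\sinv(i),\sigma)$ and
$\lnest'(i,\sigma)=\lnest(\sinv(i),\sigma)$.
\end{proof}

Inserting powers of $p$, $q$ and $s$ as before, with separate variables $s$
for $\sfe$ and $\sff$, gives \cite[Theorems~4.3 and~4.6]{Deb}.

\begin{proof}[Proof of Corollary~\ref{cor.RZ}]
Let $\sigma\in\dperm_{2n}$ have no odd fixed point. A cycle minimum is then
even exactly when it is a fixed point, because cycle valleys are odd. No even
fixed point $i$ is a record or an antirecord: otherwise $\sigma$ would
permute $[i-1]$, forcing $\sigma(i-1)=i-1$. So every even record value is a
cycle peak, and every even antirecord value is a cycle double fall. Hence
$G_n$ is given by the variant weighting of Theorem~\ref{thm.DS} with
$\lambda=x$, $x_1=y$, $x_2=\bar y$, $w_{\rm e}=\bar x/x$,
$w_{\rm o}=z_{\rm o}=0$, and all other variables equal to $1$.
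\end{proof}

\section{Final remarks}\label{sec.final}

The induction shows where it matters that $\sfa$ has only one subscript. With
weights $\sfa_{\ucross,\unest}$ at cycle valleys, case~5 would contribute
\[
 \sum_{\xi=0}^{k-1}\sfa_{k-1-\xi,\xi}+(\lambda-1)\,\sfa_{k-1-\eta,\eta},
 \qquad \eta=\#\{l\colon\tau_l>\tau_k\}.
\]
This is independent of $\tau$ in two situations: when $\sfa$ depends only on
the sum of its subscripts, and when $\lambda=1$. In the second, the same
argument proves the first master J-fraction of Sokal and Zeng
\cite[Theorem~2.9]{SZ}.

Finally, the proof always splits off $\wt_n$ as the rightmost factor.
Proposition~\ref{prop.main} therefore remains true for noncommuting weights,
multiplied in the order $1,\ldots,n$, provided that $\lambda$ is central.
Extensions of this kind are discussed in \cite[Section~8]{Deb}.

\begin{thebibliography}{99}

\bibitem{Biane}
P.~Biane, Permutations suivant le type d'exc\'edance et le nombre
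d'inversions et interpr\'etation combinatoire d'une fraction continue de
Heine, \emph{European J. Combin.} {\bf 14} (1993), 277--284.

\bibitem{Deb}
B.~Deb, Continued fractions using a Laguerre digraph interpretation of the
Foata--Zeilberger bijection and its variants, \emph{Combinatorial Theory}
{\bf 5}(1) (2025), \#9; arXiv:2304.14487.

\bibitem{DDPS}
B.~Deb, A.~Dyachenko, M.~P\'etr\'eolle and A.~D.~Sokal, Lattice paths and
branched continued fractions. III. Generalizations of the Laguerre, rook and
Lah polynomials, arXiv:2312.11081.

\bibitem{DS}
B.~Deb and A.~D.~Sokal, Classical continued fractions for some multivariate
polynomials generalizing the Genocchi and median Genocchi numbers,
\emph{Adv. Appl. Math.} (2024); arXiv:2212.07232.

\bibitem{DScyc}
B.~Deb and A.~D.~Sokal, Continued fractions for cycle-alternating
permutations, arXiv:2304.06545.

\bibitem{Elizalde}
S.~Elizalde, Continued fractions for permutation statistics,
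arXiv:1703.08742.

\bibitem{Flajolet}
P.~Flajolet, Combinatorial aspects of continued fractions,
\emph{Discrete Math.} {\bf 32} (1980), 125--161.

\bibitem{FZ}
D.~Foata and D.~Zeilberger, Denert's permutation statistic is indeed
Euler--Mahonian, \emph{Stud. Appl. Math.} {\bf 83} (1990), 31--59.

\bibitem{RZ}
A.~Randrianarivony and J.~Zeng, Some equidistributed statistics on Genocchi
permutations, \emph{Electron. J. Combin.} {\bf 3}(2) (1996), \#R22.

\bibitem{SZ}
A.~D.~Sokal and J.~Zeng, Some multivariate master polynomials for
permutations, set partitions, and perfect matchings, and their continued
fractions, \emph{Adv. Appl. Math.} {\bf 138} (2022), 102341.

\bibitem{Stanley}
R.~P.~Stanley, \emph{Enumerative Combinatorics}, vol.~1, 2nd ed., Cambridge
University Press, 2012.

\end{thebibliography}

\end{document}
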